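# Which photonic band gaps survive positional disorder: a rod–hole dichotomy, the critical contrast, and exact gap edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using band counting and cell bracketing, we determine when identical scatterers keep a true spectral gap in an infinite disordered arrangement. The answer depends on the sign of the dielectric contrast. Low-index scatterers of any shape have no gap at all on a saturated random packing, or under random displacements of half a period. This holds for either polarization in two dimensions, and also in three. High-index cylinders have a gap that is common to all arrangements with a given hard core $2r$ and largest void radius $R$. For the lowest $E_z$ gap, the contrast required is of exact order $(R/r)^2\ln(R/r)$. For cylinders displaced within their lattice cells, we obtain the edges and the closing point of the first gap exactly.

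## I. Introduction

A dielectric structure has a photonic band gap when an interval of frequencies carries no electromagnetic mode. For a crystal this can be checked on one unit cell. A disordered material is harder. In a large enough sample every permitted local arrangement occurs somewhere, and one unfavorable arrangement can put a state in the gap. Simulations of finite samples therefore cannot establish that a gap survives.

Lidorikis, Sigalas, Economou and Soukoulis [1] simulated disordered $8\times8$ supercells. The $E_z$ gaps of dielectric cylinders in air withstood large displacements, especially when the cylinders could not overlap. The gaps of air holes closed quickly, as did gaps under disorder in radius. They explained this qualitatively, attributing the robust gaps to tight-binding states built from Mie resonances [2] and the fragile ones to Bragg scattering.

Other numerical work supports this picture [3–6]. In amorphous media, gaps have been linked to hyperuniformity and to short-range order [7,8]. In large-scale simulations, the apparent gaps of the ensembles studied close with increasing size unless the pattern is stealthy hyperuniform [9,10]. The rigorous results closest to ours treat random variations of the dielectric constant [11], or the limit of infinite contrast for the $H_z$ equation, in periodic [12] and random [13] media. We know of no proof of the distinction between rods and holes, and of no sharp law for the contrast required.

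In this paper we prove the following for infinite systems.

1. A criterion involving one cylinder guarantees a gap for every arrangement with given $r$ and $R$. It applies to the cylinders of Ref. [1]. At dielectric constant 25 it gives a true gap for random sequential adsorption, which is not hyperuniform.
2. Holes never have such a gap once $R\ge2r$, whatever their shape and contrast.
3. The critical contrast for the lowest $E_z$ gap, optimized over all shapes, is of order $(R/r)^2\ln(R/r)$.
4. For disorder confined to the lattice cells, the gap edges are extrema of two single-cell eigenvalues.

Several tools are borrowed. Dirichlet–Neumann bracketing is classical [14], and bounding a gap by local structure alone goes back to Weaire and Thorpe [15]. Counting states along a dislocation is the method of Hempel and Kohlmann [16], which we combine with monotonicity in the dielectric constant. The reflection argument for item 4 was used at the bottom of a Schrödinger spectrum by Baker, Loss and Stolz [17].

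## II. Analytical methods

We work in dimension $d=2$ or $3$, and set the host dielectric constant and the speed of light to 1. A scatterer is a bounded measurable set $\Omega$. For a set $X$ of centers, $\epsilon_X=\kappa$ on $X+\Omega$ and $\epsilon_X=1$ elsewhere. Rods have $\kappa>1$ and holes have $0<\kappa<1$.

Let $\mathcal D(r,R)$ be the class of all $X$ such that any two centers are at least $2r$ apart, and every point of space is within $R$ of a center. When using this class we assume that $\Omega$ lies in the ball $B_r$, and we write $s=R/r$. In the plane $s\ge2/\sqrt3$.

The saturated packings form $\mathcal D(r,2r)$. An example is random sequential adsorption (RSA). Balls of radius $r$ arrive as a Poisson process in space and time, and each is kept unless it overlaps one kept earlier [18]. RSA is statistically isotropic and is not hyperuniform [19].

For $F=(E,H)$, Maxwell's equations read $T(\omega)F=0$, where

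$$T(\omega)F=(i\nabla\times H-\omega\epsilon E,\;-i\nabla\times E-\omega H).$$

This operator is self-adjoint on $L^2$, with a domain independent of $\epsilon$. A frequency $\omega>0$ belongs to the spectrum exactly when

$$g(\omega)=\inf_F\|T(\omega)F\|/\|F\|$$

vanishes. In two dimensions each polarization is treated separately and obeys $-\nabla\cdot p\nabla u=\omega^2wu$. Here $(p,w)=(1,\epsilon)$ for $E_z$ and $(p,w)=(1/\epsilon,1)$ for $H_z$. We write

$$q_V(u)=\int_V\left(p|\nabla u|^2-\omega^2w|u|^2\right).$$

The first method counts the bands of periodic structures.

**Lemma 1.** *Let $\epsilon$ be periodic and let $\omega>0$ lie outside the spectrum. The number $m$ of Bloch frequencies in $(0,\omega)$ is the same for all Bloch vectors $k$ off the reciprocal lattice, and:*

*(a) $m\ge1$, and the count for an $N$-fold supercell is $Nm$.*

*(b) $m$ is unchanged by a continuous deformation of the periods and positions during which $\omega$ stays outside the spectrum.*

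*(c) At each $k$, increasing $\epsilon$ cannot decrease the count.*

*(d) In two dimensions, for a cell of area $A$, we have $\omega^2A\min\epsilon\le4\pi m\le\omega^2A\max\epsilon$.*

*Proof.* Let $\Pi$ project onto divergence-free Bloch fields and put $G=(-\Delta)^{-1}\Pi$. The field $D=\epsilon E$ satisfies $\Pi\epsilon^{-1}\Pi D=\omega^2GD$. Hence the inverse squares of the Bloch frequencies are the nonzero eigenvalues of the compact operator

$$G^{1/2}\left(\Pi\epsilon^{-1}\Pi+1-\Pi\right)^{-1}G^{1/2}.$$

This operator increases with $\epsilon$, which gives (c).

Map the cell linearly to a fixed cube and remove the Bloch phase. Then $G$ and $\Pi$ are Fourier multipliers, norm continuous in $k$ and in the periods. The middle factor is bounded and strongly continuous under the deformation. Since $G$ is compact, the product is norm continuous. Its eigenvalues therefore move continuously, which gives independence of $k$ and (b).

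Comparison with a uniform medium shows that the lowest frequency tends to zero as $k\to0$. Together with band folding this gives (a). In a uniform planar medium, the count averaged over $k$ is $\epsilon\omega^2A/4\pi$, so (c) gives (d). ∎

To pass from periodic to random structures, say that $X$ *contains* $Y$ if some translates of $\epsilon_X$ converge to $\epsilon_Y$ in $L^1$ on bounded sets. A limit of structures contained in $X$ is again contained in $X$.

**Lemma 2.** *(a) If $X$ contains $Y$, then $g_X\le g_Y$. In particular, the spectrum of $X$ includes that of $Y$.*

*(b) Suppose that every ball of radius $L$ in $Y$ coincides, after translation, with a ball in some structure having $g(\omega)\ge\eta$. Then $g_Y(\omega)\ge\eta-C/L$, where $C$ depends only on $d$.*

*Proof.* Compactly supported fields suffice in the definition of $g$. For each such field, $T_XF\to T_YF$ along the translates, by dominated convergence. This proves (a).

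For (b), choose cutoffs $\chi_j$ supported in balls of radius $L$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C^2/L^2$. Then

$$\eta\|F\|\le\Big(\sum_j\|T_Y\chi_jF\|^2\Big)^{1/2}\le\|T_YF\|+\frac CL\|F\|.\qquad∎$$

The second method reduces the infinite plane to single cells. For a cell $V$, let $\omega_D(V)$ be its lowest Dirichlet frequency and $\omega_N(V)$ its lowest nonzero Neumann frequency. By the min–max principle, $\omega_N(V)\ge\omega$ whenever $q_V\ge0$ on a subspace of $H^1(V)$ defined by one linear constraint.

**Lemma 3.** *Tile the plane by convex polygons $V_j$. If $\omega_D(V_j)\le\omega_-<\omega_+\le\omega_N(V_j)$ for all $j$, then $(\omega_-,\omega_+)$ is free of spectrum. In a periodic structure, one band per polygon lies below it.*

*Proof.* Use the inner product with weight $w$. Let $\psi_j$ be the normalized Dirichlet ground state of $V_j$, and $e_j$ the normalized constant on $V_j$. The Neumann bound applied to $\psi_j$ gives $\omega_-^2\ge\omega_+^2(1-|\langle\psi_j,e_j\rangle|^2)$. So $|\langle\psi_j,e_j\rangle|$ is bounded below uniformly in $j$.

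Every $u\in H^1(\mathbb R^2)$ therefore splits as $u_-+u_+$, where $u_-=\sum c_j\psi_j\in H^1$ and $u_+$ is orthogonal to every $e_j$. For $\omega_-<\omega<\omega_+$, the sesquilinear form $q$ on the whole plane satisfies

$$\mathrm{Re}\,q(u,u_+-u_-)=q(u_+)-q(u_-)\ge(\omega_+^2-\omega^2)\|u_+\|^2+(\omega^2-\omega_-^2)\|u_-\|^2 .$$

The right side is at least a positive constant times $\|u\|\,\|u_+-u_-\|$. Thus $\omega$ is outside the spectrum. The band count follows from min–max with the same two subspaces. ∎

## III. Results and discussion

We begin with circular cylinders of radius $a<r$. Let $u_l(\rho)$ be the regular radial wave of angular momentum $l$ for one isolated cylinder. It equals $J_l(\sqrt\kappa\,\omega\rho)$ inside. Outside it is the combination of $J_l(\omega\rho)$ and $Y_l(\omega\rho)$ that makes $u_l$ and $pu_l'$ continuous. Define

$$v(\rho)=Y_0(\omega\rho)J_1(\omega R)-J_0(\omega\rho)Y_1(\omega R),\qquad D_l=\frac{ru_l'(r)}{u_l(r)},\qquad\beta=\frac{rv'(r)}{v(r)}.$$

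Let $\omega_-=\omega_D(B_r)$, the lowest frequency at which $u_0(r)=0$.

**Theorem 1 (rods).** *Suppose that at some frequency $\omega_+$:*

- *$u_0$ has exactly one zero in $(0,r]$, located at $\rho_0<r$;*
- *$u_1>0$ on $(0,r]$ and $v>0$ on $[r,R]$;*
- *$D_0\ge\beta$ and $D_1\ge\beta$.*

*Then $\omega_-<\omega_+$, and $(\omega_-,\omega_+)$ is free of spectrum for every $X\in\mathcal D(r,R)$.*

*Proof.* Each Voronoi cell $V$ is convex, holds one cylinder, and satisfies $B_r\subset V\subset B_R$. Hence $\omega_D(V)\le\omega_-$. The zero of $u_0$ at $\rho_0<r$ shows that $\omega_-<\omega_+$. By Lemma 3 it remains to show $\omega_N(V)\ge\omega_+$.

Put $\omega=\omega_+$. If $h$ is a solution of the radial equation with no zero in $(\rho_1,\rho_2)$, then

$$\int_{\rho_1}^{\rho_2}\Big[p|f'|^2+\Big(\frac{pl^2}{\rho^2}-\omega^2w\Big)|f|^2\Big]\rho\,d\rho\;\ge\;\Big[\rho p\frac{h'}h|f|^2\Big]_{\rho_1}^{\rho_2}.\tag{1}$$

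Indeed, the difference of the two sides is $\int\rho p\,h^2|(f/h)'|^2d\rho$. An endpoint at which both $h$ and $f$ vanish contributes nothing.

In $V\setminus B_r$, discard the angular derivative and apply (1) along each ray with $h=v$. Since $(\rho v')'=-\omega^2\rho v<0$ and $v'(R)=0$, we have $v'\ge0$ on $[r,R]$. The term at the outer end of each ray is therefore nonnegative, and

$$q_{V\setminus B_r}(u)\ge-\beta\int_0^{2\pi}|u(r,\theta)|^2d\theta .$$

In $B_r$, write $u=\sum f_l(\rho)e^{il\theta}$ and impose the single constraint $f_0(\rho_0)=0$. Apply (1) with $h=u_0$ on both sides of $\rho_0$. The $l=0$ component then contributes at least $2\pi D_0|f_0(r)|^2$. For $l\ne0$, replace $l^2$ by 1 and use $h=u_1$. Each such component contributes at least $2\pi D_1|f_l(r)|^2$. Adding the three estimates gives $q_V(u)\ge0$. ∎

Two $E_z$ examples follow. The entries are values of the Bessel expressions above, obtained from tables [20] and rounded. The last three columns are evaluated at $\omega_+$.

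| $\kappa$ | $a/r$ | $R/r$ | $\omega_-r$ | $\omega_+r$ | $D_0$ | $D_1$ | $\beta$ |
|---|---|---|---|---|---|---|---|
| 10 | 0.6 | $\sqrt2$ | $<0.835$ | 0.87 | 14 | 0.43 | 0.40 |
| 25 | 0.5 | 2 | $<0.575$ | 0.60 | 11 | 0.70 | 0.65 |

At the listed bounds on $\omega_-$, the ratio $u_0(r)/u_0(a)$ equals $-0.02$ in both rows. At $\omega_+$, the three ratios $u_0(r)/u_0(a)$, $u_1(r)/u_1(a)$ and $v(r)/v(R)$ are $-0.16,\ 1.20,\ 0.93$ in the first row and $-0.15,\ 1.49,\ 0.78$ in the second. There are no zeros for $0<\rho\le a$, because $\sqrt\kappa\,\omega a<2.4$. By Sturm comparison, zeros outside the cylinder are more than $2r$ apart. These endpoint signs therefore verify the first two conditions.

The first row describes the cylinders of Ref. [1], which fill 28% of a square lattice of period $2r$. The interval $0.835<\omega r<0.87$ stays empty when the lattice rows slide by arbitrary independent amounts. It is also empty for every random square–triangle tiling of edge $2r$.

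The second row covers all saturated packings. In particular, RSA has a true gap in the thermodynamic limit, so neither stealthiness nor hyperuniformity is necessary for an $E_z$ gap. This does not conflict with the simulations of Refs. [9,10], which concern networks or lower contrast.

Holes behave in the opposite way.

**Theorem 2 (holes).** *Let $\kappa<1$ and let the shape $\Omega$ be arbitrary. Take $d=2$ with either polarization, or $d=3$.*

*(a) If $R\ge2r$, no frequency lies in a gap of every $X\in\mathcal D(r,R)$. For RSA, the spectrum is almost surely $[0,\infty)$.*

*(b) Give the sites of a lattice with basis $b_1,\dots,b_d$ independent, identically distributed, bounded displacements. If their support includes $\{\tau b_d:|\tau|\le\frac12\}$, the spectrum is almost surely $[0,\infty)$.*

*Proof.* View a lattice $\Lambda$ as a stack of layers parallel to $b_1,\dots,b_{d-1}$. For $0\le t\le1$, form $Y_{N,t}$ by enlarging every $N$th step between layers from $b_d$ to $(1+t)b_d$. We first show:

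$$\text{for each }N,\text{ every }\omega>0\text{ is in the spectrum of some }Y_{N,t}.\tag{2}$$

Suppose this fails, and let $m\ge1$ be the band count of $\Lambda=Y_{N,0}$ at $\omega$. By Lemma 1(a,b), every $Y_{N,t}$ has count $Nm$. But $Y_{N,1}$ is $\Lambda$ with one layer in $N+1$ removed, and removing holes increases $\epsilon$. By Lemma 1(a,c), its count is at least $(N+1)m$. This contradiction proves (2).

(a) Take $2r=1$ and $N=1$. Let $b_1,\dots,b_{d-1}$ be the first coordinate unit vectors, and let $b_d=(\frac12,\dots,\frac12,h_0)$ with $h_0^2=1-(d-1)/4$. This is the triangular or the fcc lattice.

In $Y_{1,t}$, the least squared distance between points of adjacent layers is $1+t+t^2$ for $d=2$ and $1+t^2$ for $d=3$. Other layers are more than 1 apart. The squared distance from any point to the nearest center is at most

$$\tfrac14(d-1)+\tfrac14(1+t)^2h_0^2\le1,$$

strictly so when $t<1$. Thus $Y_{1,t}\in\mathcal D(r,2r)$, and (2) gives the first claim.

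For $t<1$, dilate $Y_{1,t}$ slightly, so that both the packing and the covering inequalities are strict. Consider the event that, up to time 1, the ball $B_{L+4r}$ receives one RSA arrival very near each point of this pattern and no others. This event has positive probability. When it occurs, the arrivals in $B_{L+2r}$ are kept, and they block all later arrivals in $B_L$.

Disjoint balls give independent events, so the pattern almost surely occurs somewhere. Letting $t$, the dilation, $L$ and the tolerance run through countable sets shows that RSA almost surely contains every $Y_{1,t}$. Lemma 2(a) and (2) finish the proof of (a).

(b) Let $Z_t$ be the lattice with its two halves moved by $\pm tb_d/2$. By independence in disjoint blocks, the random arrangement $X$ almost surely contains every $Z_t$. If $g_X(\omega)=\eta>0$, Lemma 2(a) gives $g_{Z_t}(\omega)\ge\eta$ for all $t$.

For large $N$, a ball whose radius is a small fixed multiple of $N$ meets at most one enlarged step of $Y_{N,t}$. It therefore coincides with a ball in $Z_t$ or in $Z_0$. Lemma 2(b) gives $g_{Y_{N,t}}(\omega)\ge\eta-C'/N>0$ for all $t$, contradicting (2). ∎

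On a square lattice, the patterns $Z_t$ only move cylinders apart. The loss of the gap is thus not caused by overlaps, in agreement with Ref. [1]. Theorem 2 does not exclude gaps in specially designed ensembles that avoid these patterns.

We next find how much contrast a rod needs.

**Theorem 3 (critical contrast).** *Let $d=2$ and $\kappa>1$.*

*(a) Take cylinders of radius $a=r/2$ with $\kappa\ge75s^2\ln(2s)$. Each polarization then has a gap common to all of $\mathcal D(r,R)$, with one band per cylinder below it on lattices. The $E_z$ gap includes $1.44<\sqrt\kappa\,\omega a<1.66$.*

*(b) For any shape and either polarization, a gap common to all of $\mathcal D(r,R)$ requires $\kappa\ge3s^2/4$.*

*(c) For any shape and $s\ge4$, a common $E_z$ gap with one band below it on the square lattices requires $\kappa\ge c\,s^2\ln s$. Here $c>0$ is an absolute constant.*

*Proof.* (a) On a Voronoi cell $V$, impose the constraint that $u$ has zero mean on the circle $\rho=a$. Put

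$$P=\int_0^{2\pi}|u(a,\theta)|^2d\theta,\qquad I=\int_{B_a}|\nabla u|^2,\qquad O=\int_{V\setminus B_a}|\nabla u|^2 .$$

The Cauchy–Schwarz inequality along a ray gives $|u(\rho,\theta)|^2\le2|u(a,\theta)|^2+2\ln(\rho/a)\int|\partial_\rho u|^2\rho\,d\rho$. Integrating over $V\setminus B_a$,

$$\int_{V\setminus B_a}|u|^2\le R^2\,[P+O\ln(2s)].\tag{3}$$

Separation of variables in $B_a$, and in the annulus $a<\rho<2a$, gives

$$P\le I,\qquad P\le\tfrac53O,\qquad\int_{B_a}|u|^2\le\frac{a^2I}{1.84^2}.$$

The constants come from $\tanh(\ln2)=3/5$ and from the first zero $1.841$ of $J_1'$. Note also that $\ln(2s)>5/6$.

For $E_z$, these bounds yield

$$\omega_N(V)^{-2}\le\frac{\kappa a^2}{1.84^2}+1.2R^2\ln(2s)\le\frac{\kappa a^2}{1.66^2}.$$

To bound $\omega_D$, take $J_0(x\rho/a)$ in the cylinder and continue it logarithmically to zero at $\rho=r$. At $\sqrt\kappa\,\omega a=x$, its form $q$ is negative if $xJ_1(x)/J_0(x)>1/\ln2=1.443$. At $x=1.44$ the left side is $1.450$. Lemma 3 now gives the $E_z$ gap.

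For $H_z$, take $\sqrt\kappa\,\omega a=j$, where $j=2.4048\ldots$ is the first zero of $J_0$. Apply (1) inside the cylinder with $h=J_0(j\rho/a)$ for $l=0$, and with $h=J_1(j\rho/a)$ for $l\neq0$. Since $jJ_1'(j)/J_1(j)=-1$, this gives $q_{B_a}\ge-P/\kappa$. With (3),

$$q_V\ge O\Big[1-\frac5{3\kappa}-\frac{23.2\,s^2}{\kappa}\Big(\frac53+\ln(2s)\Big)\Big]\ge0 .$$

So $\omega_N(V)\ge\omega$. The function $J_0(j\rho/a)$, extended by zero outside the cylinder, has $q=0$ and is not the ground state of $B_r$. Hence $\omega_D(V)\le\omega_D(B_r)<\omega$, and Lemma 3 applies.

(b) The class includes the triangular lattices of all spacings from $2r$ to $\sqrt3R$. By Lemma 1(b) they share one count $m$. Lemma 1(d) gives $A_{\max}\le4\pi m/\omega^2\le\kappa A_{\min}$, and $A_{\max}/A_{\min}=3s^2/4$.

(c) Use the square lattices of periods $2r$ and $\sqrt2R$. On the sparse one, Lemma 1(d) gives $\omega^2R^2\le2\pi$. Put $U=\omega^2\kappa r^2$ and $W=\omega^2\kappa|\Omega|$, so that $W\le\pi U$.

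On the dense lattice, the first band at the zone corner provides an antiperiodic $u$ with

$$\|\nabla u\|_2^2<\omega^2\|u\|_2^2+\omega^2\kappa|\Omega|^{1/2}\|u\|_4^2 .$$

Antiperiodicity bounds the first term on the right by $4\|\nabla u\|_2^2/(\pi s^2)\le\frac12\|\nabla u\|_2^2$. It also gives the Sobolev inequality $\|u\|_4^2\le Cr\|\nabla u\|_2^2$. Hence $UW\ge c_1^2$ for an absolute constant $c_1>0$, and so $U\ge c_1/\sqrt\pi$.

On the sparse lattice at $k=0$, take two radial trial functions and put $\rho_*=\sqrt{rR/2}$. The first equals 1 on $B_r$ and falls logarithmically to zero at $\rho_*$. The second vanishes for $\rho\le\rho_*$, rises logarithmically to 1 at $R/2$, and equals 1 beyond.

The two functions have disjoint supports, and each has gradient energy $\mathcal E=4\pi/\ln(s/2)$. Their forms $q$ are at most $\mathcal E-W$ and $\mathcal E-\omega^2R^2$, respectively. Only one band lies below $\omega$, so they cannot both be negative.

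Now $\kappa=Us^2/(\omega^2R^2)$. If $W\le\mathcal E$, this is at least $c_1^2s^2/(2\pi\mathcal E)$. If $\omega^2R^2\le\mathcal E$, it is at least $c_1s^2/(\sqrt\pi\,\mathcal E)$. Either case gives (c). ∎

Parts (a) and (c) determine the order of the critical contrast. For saturated packings, part (b) and the table place the smallest contrast that admits a common $E_z$ gap between 3 and 25. That an $H_z$ gap appears in the limit of infinite contrast was known [12,13]. Part (a) supplies an explicit finite threshold.

We now return to structures that are periodic on average, for which the edges can be found exactly. Each cell $Q$ of a square lattice holds one cylinder, described by $\xi=(y,a,\kappa)$, where $y$ is its displacement. The cylinder stays inside its cell. The parameters of different cells are independent and identically distributed, with compact connected support $S$.

Assume that $S$ is invariant under $y_1\to-y_1$ and under $y_2\to-y_2$, and that it includes the ordered value $\xi_0=(0,a_0,\kappa_0)$. Write $\omega_D(\xi)$ and $\omega_N(\xi)$ for the two frequencies of $Q$.

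**Theorem 4 (exact edges).** *Suppose that $\omega_D(\xi_0)<\omega_N(\xi_0)$. For either polarization, the first gap of the ordered crystal is $(\omega_D(\xi_0),\omega_N(\xi_0))$. Almost surely, the part of this gap that remains free of spectrum is exactly*

$$\max_{\xi\in S}\omega_D(\xi)<\omega<\min_{\xi\in S}\omega_N(\xi).\tag{4}$$

*In particular, the gap is closed precisely when this maximum is at least this minimum.*

*Proof.* Lemma 3 shows that the interval (4) is free of spectrum. For the converse, fix $\xi\in S$ and tile the plane by reflecting its cell repeatedly in its sides. The result is periodic, and all its cell parameters lie in $S$.

Odd reflection of the Dirichlet mode gives a periodic solution on this structure, and so does even reflection of the Neumann mode. Thus $\omega_D(\xi)$ and $\omega_N(\xi)$ lie in its spectrum.

The random medium almost surely contains all these structures, by independence and a countable dense choice of $\xi$. By Lemma 2(a), its spectrum includes $\omega_D(S)$ and $\omega_N(S)$. These sets are intervals, since the cell eigenvalues are continuous and $S$ is connected. They cover all of the original gap outside (4).

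The case $S=\{\xi_0\}$ identifies the ordered gap, with one band below it by Lemma 3. ∎

For the cylinders of Ref. [1], the hypothesis follows from the proof of Theorem 1 and the first row of the table.

Equation (4) also gives a rigorous form of the difference between positional and size disorder found in Refs. [1,3]. Move the cylinder by the map $x\mapsto x+\chi(x)y$, where $\chi$ is a smooth even cutoff that equals 1 on the cylinder and vanishes near $\partial Q$. The cell problem then depends analytically on $y$, and inversion reverses $y$. Its first-order term therefore has no matrix elements between modes of equal parity.

It follows that displacements of size $\delta$ move the lower edge by only $O(\delta^2)$. The same holds for the upper edge, provided the Neumann modes at $\omega_N(\xi_0)$ share one parity. A spread in radius instead moves the lower $E_z$ edge linearly, because for the Dirichlet ground state $\psi$,

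$$\frac{d\ln\omega_D^2}{da}=-(\kappa-1)\,\frac{\oint_{\rho=a}|\psi|^2\,dl}{\int_Q\epsilon|\psi|^2}\ne0 .$$

We turn next to localization inside a rod gap $(\omega_-,\omega_+)$. Let $\ell$ be the length over which the field of a compactly supported source decays. A Combes–Thomas argument [21] gives

$$\ell\le\left[(\omega-\omega_-)(\omega_+-\omega)\right]^{-1/2}.\tag{5}$$

To derive this, let $M=\mathrm{diag}(\epsilon,1)^{-1}T(0)$, which is self-adjoint in the energy norm. For bounded $\phi$ with $|\nabla\phi|\le\gamma$, we have $e^\phi Me^{-\phi}=M+iK$. Here $K$ is self-adjoint, and $\|K\|\le\gamma$ because $\epsilon\ge1$. Split $F$ into its spectral parts $F_\pm$ above and below the gap. Then

$$\mathrm{Re}\langle(M-\omega+iK)F,\,F_+-F_-\rangle\ge(\omega_+-\omega)\|F_+\|^2+(\omega-\omega_-)\|F_-\|^2-2\gamma\|F_+\|\|F_-\|.$$

The right side is positive definite when $\gamma^2<(\omega-\omega_-)(\omega_+-\omega)$. Choose $\phi$ to be $\gamma$ times the distance from the source, capped at $\gamma L$. The field beyond distance $L$ then has norm at most $Ce^{-\gamma L}$ times that of the source, which proves (5).

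For the gaps of Theorems 1 and 3, neither $C$ nor the bound (5) depends on the arrangement. This is the bulk counterpart of the insensitivity of the slab localization length reported in Ref. [1].

These results give the tight-binding picture a precise meaning. A gap that survives the deformation used in (2) has a fixed number $m\ge1$ of states per scatterer below it. Removing a scatterer must then remove $m$ states. Removing a rod can do this, because it lowers $\epsilon$. Removing a hole can only add states. Ref. [1] suggested that the scalar or vector form of the wave equation is important as well. For the existence of such a gap, the polarization can change the contrast that a rod needs, but it does not change which sign of contrast works.

## IV. Conclusions

Identical high-index cylinders can keep a true gap under every rearrangement with a hard core and bounded voids. For the lowest $E_z$ gap, the contrast required is of order $(R/r)^2\ln(R/r)$. Identical holes lose every gap on a saturated random packing, or under displacements of half a period, in both two and three dimensions. When each cylinder stays in its cell and the hypothesis of Theorem 4 holds, Eq. (4) gives the surviving first gap exactly.

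Some questions remain open. The constants in Theorem 3 are not optimized, and the logarithm is proved necessary only for the lowest $E_z$ gap. We have not shown that the gaps of the two polarizations overlap. Theorem 2 locates the spectrum, but the density of states in the former gap may still be very small. Anderson localization of those states is not addressed here.

## References

1. E. Lidorikis, M. M. Sigalas, E. N. Economou and C. M. Soukoulis, Phys. Rev. B **61**, 13458 (2000); arXiv:cond-mat/0002101.
2. E. Lidorikis, M. M. Sigalas, E. N. Economou and C. M. Soukoulis, Phys. Rev. Lett. **81**, 1405 (1998).
3. Z.-Y. Li, X. Zhang and Z.-Q. Zhang, Phys. Rev. B **61**, 15738 (2000).
4. Z.-Y. Li and Z.-Q. Zhang, Phys. Rev. B **62**, 1516 (2000).
5. C. Jin *et al.*, Phys. Rev. B **63**, 195107 (2001).
6. C. Liu, M. V. Rybin, P. Mao, S. Zhang and Y. Kivshar, Phys. Rev. Lett. **123**, 163901 (2019).
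7. M. Florescu, S. Torquato and P. J. Steinhardt, Proc. Natl. Acad. Sci. USA **106**, 20658 (2009).
8. L. S. Froufe-Pérez *et al.*, Phys. Rev. Lett. **117**, 053902 (2016).
9. M. A. Klatt, P. J. Steinhardt and S. Torquato, Proc. Natl. Acad. Sci. USA **119**, e2213633119 (2022).
10. M. Skolnick, R. Franchi, L. Dal Negro, P. J. Steinhardt and S. Torquato, arXiv:2606.22300.
11. A. Figotin and A. Klein, Commun. Math. Phys. **184**, 411 (1997).
12. R. Hempel and K. Lienau, Commun. Partial Differ. Equ. **25**, 1445 (2000).
13. M. Cherdantsev, K. Cherednichenko and I. Velčić, arXiv:2110.00395.
14. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.15.
15. D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).
16. R. Hempel and M. Kohlmann, J. Math. Anal. Appl. **381**, 166 (2011); arXiv:1009.3581.
17. J. Baker, M. Loss and G. Stolz, Commun. Math. Phys. **283**, 397 (2008).
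18. M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).
19. S. Torquato, O. U. Uche and F. H. Stillinger, Phys. Rev. E **74**, 061308 (2006).
20. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Chap. 9.
21. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); J. M. Barbaroux, J. M. Combes and P. D. Hislop, Helv. Phys. Acta **70**, 16 (1997).
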